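\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conclusion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Transitive cylinders with prescribed discrete points]
{Transitive cylinder flows\\ with a prescribed set of discrete points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a minimal rotation $T$ of $\T^d$ and a compact set $K\subset\T^d$ of
measure zero, we construct a continuous function $f$ such that the map
$(x,t)\mapsto(Tx,t+f(x))$ is transitive and all points of $K\times\R$ have
discrete orbits. Since $K$ may have full Hausdorff dimension, this gives a short
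proof of Dymek's theorem: over every irrational rotation of the circle there is
a transitive cylinder whose discrete points form a set of dimension $2$.
No Diophantine approximation is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A homeomorphism of a noncompact space may have a dense orbit together with
orbits that leave every compact set for good. Besicovitch \cite{Be} found this
behaviour among the \emph{cylindrical transformations}, or \emph{cylinders},
\[
  T_f\colon \T^d\times\R\to\T^d\times\R,\qquad T_f(x,t)=(Tx,\,t+f(x)),
\]
where $T$ is a minimal rotation and $f$ is continuous. A transitive cylinder
with a closed discrete orbit is now called a \emph{Besicovitch cylinder}.

How large can the set of points with such orbits be? Fr\k{a}czek and
Lema\'nczyk \cite{FrLe} built Besicovitch cylinders over all irrational
rotations of the circle, and for almost every rotation they made this set at
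least $3/2$-dimensional. Dymek \cite{Dy} reached the full Hausdorff dimension
$2$ for every irrational rotation, and so $d+1$ over $\T^d$. Later Kochergin
studied H\"older examples \cite{Ko1}. Strengthening \cite{AKS}, he also obtained
ergodic sums that grow at any prescribed sublinear rate on a subset of the
circle of dimension $1$ \cite{Ko2} (see the account in \cite[Section 3]{Mo}).
Moshchevitin \cite[Theorem 1]{Mo} gave a short proof of such growth at a single
point of $\T^d$, using best approximation vectors.

In \cite{FrLe} and \cite{Dy} the function comes first. It is a series of
piecewise linear coboundaries tuned to the continued fraction of the angle. One
then locates a Cantor set on which the series can be estimated, and computes its
dimension. Here we prove Dymek's theorem by choosing the set first, and
\emph{any compact set of measure zero will do}. Finitely many translates of such
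a set still have measure zero. Hence a function of mean zero can equal $1$ on
all of them while being almost nonnegative everywhere, and a weighted sum of
such functions is the required $f$. The set is independent of the rotation, and
its dimension plays no part in the dynamical argument. In exchange, we get no
information on the modulus of continuity of $f$.

Several ingredients are borrowed. A series whose tail governs the ergodic sums
on each range of times appears in \cite{Dy}, and with our weights $2^{-n}$ in
\cite{Mo}, which follows \cite{AKS,Ko2}. The inductive choice of time scales is
the gliding hump method, familiar from results on slow convergence of ergodic
averages \cite{Kr}. Prescribing a null set of divergence is in the spirit of the
Kahane--Katznelson theorem on Fourier series \cite{KaKa}. We do not know of an
earlier statement of Theorem \ref{main} for arbitrary compact null sets.

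Section \ref{s:cyl} fixes the notation and proves a known criterion for
transitivity. The function is defined in Section \ref{s:con} and its sums are
estimated in Section \ref{s:dis}. In Section \ref{s:dim} we name a null set of
full dimension, which completes the proof. Section \ref{s:four} is a supplement:
it recovers the four types of discrete orbits that coexist in Dymek's example.

\section{Cylindrical transformations}\label{s:cyl}

Throughout, $T$ is a minimal rotation of $\T^d=\R^d/\Z^d$, $d\ge1$, and means
and null sets refer to Lebesgue measure. A \emph{cocycle} is a continuous
function $f\colon\T^d\to\R$. We have $T_f^m(x,t)=(T^mx,\,t+f^{(m)}(x))$, where
$f^{(0)}=0$ and
\[
  f^{(m)}=\sum_{j=0}^{m-1}f\circ T^j\quad(m>0),\qquad
  f^{(m)}=-\sum_{j=m}^{-1}f\circ T^j\quad(m<0).
\]
Put
\[
  \mathcal D=\{x\in\T^d:\ |f^{(m)}(x)|\to\infty\text{ as }|m|\to\infty\}.
\]
Then $\mathcal D\times\R$ is the set of \emph{discrete points} of $T_f$, that
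is, of points whose orbits are closed and discrete. The cylinder is
\emph{transitive} if it has a dense orbit.

For $m\ne0$ write $A_mf=f^{(m)}/m$. Whatever the sign of $m$, the number
$A_mf(x)$ is the arithmetic mean of $|m|$ values $f(T^jx)$ with $|j|\le|m|$.
We use two textbook facts about $T$ (see \cite{Wa}).
\begin{itemize}
\item[(W)] Weyl's theorem: if a cocycle $h$ has mean zero, then $A_mh\to0$
uniformly as $|m|\to\infty$.
\item[(M)] For every nonempty open $U\subset\T^d$ there is $J$ such that each
$x\in\T^d$ satisfies $T^jx\in U$ for some $0\le j\le J$.
\end{itemize}

The next lemma is a special case of the classical theorem that a cocycle of mean
zero over $T$ is either a coboundary or generates a transitive cylinder
\cite{GoHe,At2,LeMe}. We include a proof to keep the paper self-contained.

\begin{lem}\label{trans}
If a cocycle $f$ has mean zero and $f^{(m)}(x_0)\to+\infty$ as $m\to+\infty$ for
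some $x_0$, then $T_f$ is transitive.
\end{lem}

\begin{proof}
Suppose it is not. By Baire's theorem there are nonempty open subsets of
$\T^d\times\R$ such that no iterate of the first meets the second. They contain
sets $U\times\{t\}$ and $V\times\{t'\}$ respectively, where $U,V$ are open balls
of radii $r,2r$. By (M), the set $G=\{m\ge0:T^mU\subset V\}$ is infinite and has
bounded gaps. For $m\in G$ the function $f^{(m)}$ omits the value $t'-t$ on $U$.
But $U$ is connected and contains an iterate of $x_0$, at which
$f^{(m)}\to+\infty$. So $f^{(m)}>t'-t$ on $U$ for all large $m\in G$.

By (M), any sum $f^{(m)}(x)$ with $m\ge0$ can be turned into one that starts in
$U$ and has such a length by adding or deleting a bounded number of terms. Hence
there is $C>0$ with $f^{(m)}\ge-C$ on $\T^d$ for all $m\ge0$.

Choose $k>0$ for which the open set $W=\{f^{(k)}>2C\}$ contains $x_0$, and let
$J$ be given by (M) for $W$. For any $x$, take $0\le j\le J$ with $T^jx\in W$.
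Then
\[
  f^{(J+k)}(x)=f^{(j)}(x)+f^{(k)}(T^jx)+f^{(J-j)}(T^{j+k}x)>-C+2C-C=0 .
\]
This is impossible, because $f^{(J+k)}$ has mean zero.
\end{proof}

\section{Construction of the cocycle}\label{s:con}

Fix a nonempty compact null set $K\subset\T^d$. We choose integers
$N_1<N_2<\cdots$ and cocycles $h_1,h_2,\dots$ of mean zero, in the order
$N_1,h_1,N_2,h_2,\dots$

Given $h_1,\dots,h_{n-1}$, use (W) to take $N_n\ge4^n$, larger than its
predecessors, such that
\begin{equation}\label{old}
  |A_mh_l|\le4^{-n}\qquad\text{for all } l<n\text{ and }|m|\ge N_n .
\end{equation}
The set $K_n=\bigcup_{|j|\le N_n}T^jK$ is compact and null. So for large $k$ the
function $b=\max\{0,\,1-k\dist(\cdot,K_n)\}$ has mean $\beta\le4^{-n}/2$. The
cocycle $h_n=(b-\beta)/(1-\beta)$ has mean zero and satisfies
\begin{equation}\label{new}
  h_n=1\ \text{ on }K_n,\qquad -4^{-n}\le h_n\le1\ \text{ on }\T^d .
\end{equation}
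This completes the inductive step. Set
\[
  f=\sum_{n=1}^\infty2^{-n}h_n .
\]
The series converges uniformly, so $f$ is a cocycle of mean zero.

\section{Discrete orbits}\label{s:dis}

\begin{thm}\label{main}
For every nonempty compact null set $K\subset\T^d$, the cylinder $T_f$ just
constructed is transitive and all points of $K\times\R$ are discrete.
\end{thm}

\begin{proof}
Let $x\in K$ and $N_n\le|m|<N_{n+1}$. For $l\le n$ we have
$A_mh_l(x)\ge-4^{-n}$, by \eqref{old} if $l<n$ and by \eqref{new} if $l=n$. For
$l>n$ all points $T^jx$ with $|j|\le|m|$ lie in $K_l$, so $A_mh_l(x)=1$.
Therefore
\begin{equation}\label{est}
  A_mf(x)\ \ge\ -4^{-n}\sum_{l\le n}2^{-l}+\sum_{l>n}2^{-l}
  \ \ge\ 2^{-n}-4^{-n}\ \ge\ 2^{-n-1}.
\end{equation}
Since $|m|\ge4^n$, the sum $f^{(m)}(x)$ has the sign of $m$ and modulus at least
$\frac12\sqrt{|m|}$. Thus $K\subset\mathcal D$, and Lemma \ref{trans} gives
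transitivity.
\end{proof}

The following remarks are not used later.

\begin{rem}
Given a sequence $\sigma_m\to0$, we may also require that $\sigma_m\le2^{-n-1}$
for $m\ge N_n$. Then \eqref{est} gives $f^{(m)}\ge m\sigma_m$ on $K$ for all
$m\ge N_1$. With the set $K$ of the next section, this is the growth theorem of
\cite{Ko2}.
\end{rem}

\begin{rem}
A set is contained in $\mathcal D$ for some Besicovitch cylinder over $T$ if and
only if countably many compact null sets cover it. Indeed, given nonempty
compact null sets $E_1\subset E_2\subset\cdots$, run the construction with
$K_n=\bigcup_{|j|\le N_n}T^jE_n$. Then \eqref{est} holds on $E_r$ for all
$n\ge r$. Conversely, if $T_f$ is transitive, then $f$ has mean zero, since
otherwise (W) would make all orbits discrete. Atkinson's theorem \cite{At1} then
says that $\liminf_{m\to+\infty}|f^{(m)}|=0$ almost everywhere. So the compact
sets $\bigcap_{m\ge r}\{|f^{(m)}|\ge1\}$, $r\ge1$, which cover $\mathcal D$, are
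null.
\end{rem}

\section{Hausdorff dimension}\label{s:dim}

It remains to recall a standard compact null set of full dimension. Let $S$ be
an infinite set of positive integers of density zero, for instance the squares,
and put
\[
  C_S=\Bigl\{\sum_{i\ge1}a_i2^{-i}:\ a_i\in\{0,1\},\ a_i=0\text{ for }i\in S\Bigr\}
  \subset\T .
\]

\begin{lem}\label{dim}
The set $K=C_S\times\T^{d-1}$ is compact and null, and $\dim_H(K\times\R)=d+1$.
\end{lem}

\begin{proof}
Let $c(n)=\#(S\cap[1,n])$, so that $c(n)\to\infty$ and $c(n)/n\to0$. The compact
set $C_S$ is covered by $2^{n-c(n)}$ intervals of length $2^{-n}$, hence is
null. Choosing the free digits by independent fair coin tosses defines a measure
on $C_S$ that gives every interval of length $2^{-n}$ mass at most
$3\cdot2^{c(n)-n}$. Its product $\nu$ with Lebesgue measure on
$\T^{d-1}\times[0,1]$ gives every cube of side $2^{-n}$ mass at most
$3\cdot2^{c(n)-(d+1)n}$. So for each $a<d+1$ we have $\nu(B)\le(\diam B)^a$ for
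all sufficiently small Borel sets $B$. By the mass distribution principle
\cite[Section 4.1]{Fa}, a set carrying such a probability measure has dimension
at least $a$.
\end{proof}

Applying Theorem \ref{main} to this set, we obtain Dymek's theorem.

\begin{con}
Over every minimal rotation of $\T^d$ there is a transitive cylinder whose set
of discrete points has Hausdorff dimension $d+1$. In particular, the dimension
$2$ is attained over every irrational rotation of the circle.
\end{con}

\section{Four types of discrete orbits}\label{s:four}

For $s_-,s_+\in\{-1,+1\}$ let $\mathcal D^{s_-s_+}$ be the set of those $x$ for
which $s_\pm f^{(m)}(x)\to+\infty$ as $m\to\pm\infty$. The orbits found above
are all of type $(-1,+1)$, while in the example of \cite{Dy} each of the four
types has full dimension. This refinement needs only a different choice of $K$
and $h_n$. The functions $h_n$ will be supported on a tower, which is a standard
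device (compare \cite[Section 2]{BBH}).

\begin{thm}
Over every minimal rotation of $\T^d$ there is a transitive cylinder for which
all four sets $\mathcal D^{s_-s_+}\times\R$ have Hausdorff dimension $d+1$.
\end{thm}

\begin{proof}
\emph{The set.} Let $\alpha$ be the first coordinate of the rotation vector, and
let $\|\cdot\|$ denote the distance to $\Z$. Since $\alpha$ is irrational and
$\|2y\|=2\|y\|$ whenever $\|y\|<1/4$, for each $n\ge1$ there is an integer
$k_n>n^2$ with $\|2^{k_n}n\alpha\|\ge1/4$. The set
\[
  S=\{1,2,3\}\cup\{k_n+i:\ n\ge1,\ i=1,2,3\}
\]
has density zero, and $C_S\subset[0,1/8]$. Label the four disjoint sets
$(C_S+i/4)\times\T^{d-1}$, $0\le i\le3$, as $K^{s_-s_+}$, and let $K$ be their
union. If $y$ is the first coordinate of a point of $K$, then $2^{k_n}y$ lies in
$[0,1/8]$ modulo $1$. So no two such coordinates differ by $n\alpha$, and the
sets $T^jK$, $j\in\Z$, are pairwise disjoint.

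\emph{The cocycle.} Choose $N=N_n$ as in Section \ref{s:con} and put $M=4^nN$.
Take an open $U\supset K$ whose images $T^jU$, $|j|\le M$, are pairwise
disjoint. Take continuous $b_\pm\colon\T^d\to[-1,1]$ that vanish outside $U$ and
equal $s_\pm$ on each $K^{s_-s_+}$. Define
\[
  g=\sum_{0<|j|<2N}\min\{|j|,\,2N-|j|\}\;b_{\sgn j}\circ T^{-j},
  \qquad h_n=g\circ T-g .
\]
Then $h_n$ has mean zero, and by disjointness $|g|\le N$ and $|h_n|\le1$. Let
$x\in K^{s_-s_+}$, $m\ne0$ and $s=s_{\sgn m}$. As $g(x)=0$, we have
\[
  s\,h_n^{(m)}(x)/|m|=s\,g(T^mx)/|m| .
\]
This number equals $1$ for $|m|\le N$, is nonnegative for $|m|\le M$, and is at
least $-N/M=-4^{-n}$ for $|m|>M$.

Put $f=\sum_n2^{-n}h_n$. These bounds and \eqref{old} are all that the estimate
\eqref{est} requires, now with $s\,h_l^{(m)}(x)/|m|$ in place of $A_mh_l(x)$. It
gives $s\,f^{(m)}(x)\ge\frac12\sqrt{|m|}$ for $|m|\ge N_1$. Hence
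$K^{s_-s_+}\subset\mathcal D^{s_-s_+}$, and Lemmas \ref{trans} and \ref{dim}
finish the proof.
\end{proof}

\end{document}
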